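\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\conv}{Conv}
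\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spa}{span}

\title{On the size of chip-firing fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galashin, Hopkins, McConville and Postnikov conjectured that, in their truncated chip-firing process on a root system, the number of weights with a prescribed stabilization is a polynomial with non-negative integer coefficients in the parameter of the process. We prove the conjecture for every root system. The proof identifies stabilization with taking a minimum in the affine Bruhat order, which turns the problem into a count of lattice points in polytopes.
\end{abstract}

\section{Introduction}

\subsection{Generalities}
Root system chip-firing was introduced in \cite{GHMP} as an outgrowth of the labeled chip-firing of \cite{HMP}. Let $\Phi$ be an irreducible root system with positive roots $\Phi^+$, Weyl group $W$, root lattice $Q$ and weight lattice $\Lambda$. A \emph{parameter} is a $W$-invariant function $k:\Phi\to\Z_{\geq0}$. It takes a value $k_s$ on short roots and a value $k_l$ on long roots (in simply laced types we call all roots short). It is \emph{good} unless $k_s=0<k_l$. The \emph{truncated process} on $\Lambda$ has the moves
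\begin{equation}\label{eq:move}
\mu\longrightarrow\mu+\alpha,\qquad\text{for }\alpha\in\Phi^+\text{ with }-k_\alpha\leq\pair{\mu}{\alpha}\leq k_\alpha-1 .
\end{equation}
A weight is \emph{stable} if no move applies to it. Put $\rho_k=\frac12\sum_{\alpha\in\Phi^+}k_\alpha\alpha$, and let $w_\lambda\in W$ be the shortest element such that $w_\lambda^{-1}\lambda$ is dominant. It is shown in \cite{GHMP} that
\begin{equation}\label{eq:eta}
\eta_k(\lambda):=\lambda+w_\lambda\rho_k
\end{equation}
is a bijection from $\Lambda$ onto the set of stable weights. It is also shown there that, for good $k$, all maximal sequences of moves starting at $\mu$ end at the same stable weight. We write this weight as $\eta_k(\st_k(\mu))$, and we set
$$L_\lambda(k):=|\{\mu\in\Lambda\mid \st_k(\mu)=\lambda\}| .$$

\begin{conjecture}[\cite{GHMP}]\label{conj}
For every $\lambda\in\Lambda$, the function $L_\lambda(k)$ on good parameters is a polynomial with non-negative integer coefficients.
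\end{conjecture}

The same conjecture was made for the \emph{symmetric} process, in which the lower bound in \eqref{eq:move} is $-k_\alpha-1$. That half was proved by Hopkins and Postnikov \cite{HP}, using the fact that the symmetric fibers come from differences of permutohedra. For the truncated process, polynomiality was proved in \cite{GHMP} in simply laced types. To our knowledge, positivity has remained open, and so has polynomiality in the other types. A natural candidate formula for $L_\lambda$ was considered in \cite{HP}, where it was found to be false in general.

In this paper we prove Conjecture \ref{conj}. The idea comes from Castillo, de la Fuente, Libedinsky and Plaza \cite{CFLP}. They describe certain lower Bruhat intervals of an affine Weyl group by the lattice points of a permutohedron, and then express their sizes through volumes of faces. We show that lower Bruhat intervals govern the truncated process, and we carry out the same two steps for its fibers.

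\subsection{The $A_2$ case}
Let $\Phi$ have type $A_2$, so that $k$ is an integer. The orbit of $\rho_k$ spans a regular hexagon $\sZ_k$. In the Bruhat order on $\Lambda$ (see Section \ref{sec:bruhat}) we have the chain
$$\varpi_1\ \prec\ \varpi_2-\varpi_1\ \prec\ -\varpi_2 .$$
The lower intervals of these three weights span a point, a segment and a triangle. Adding $\sZ_k$ to them gives three nested hexagons, which contain
$$3k^2+3k+1,\qquad 3k^2+5k+2,\qquad 3k^2+6k+3$$
points of $\varpi_1+\rho_k+Q$. The successive differences $3k^2+3k+1$, $2k+1$ and $k+1$ are the three polynomials $L_\lambda(k)$.

The coefficients have a geometric meaning. For instance, the $2$ in $2k+1$ counts the lattice lines in root directions that meet the segment and miss the point. In $A_2$ each line counted in this way passes through the weight that has just been added. This is false in $D_4$, where a lattice hyperplane can cross a segment without containing a weight of the segment (Example \ref{ex:D4}). The description by lattice translates remains correct in all types.

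\subsection{Results}
For $\lambda\in\Lambda$ consider the polytopes
$$\sB_\lambda=\conv\{\nu\mid\nu\preceq\lambda\},\qquad \sB^-_\lambda=\conv\{\nu\mid\nu\prec\lambda\},\qquad \sZ_k=\conv(W\cdot\rho_k),$$
and let $Z_k=\sZ_k\cap(\rho_k+Q)$. Our first theorem translates chip-firing into Bruhat order and convex geometry.

\begin{lettertheorem}[Lattice Formula]\label{thmA}
Let $k$ be good. Then $\st_k(\mu)$ is the minimum of the set $\mu-Z_k$ in the Bruhat order. Moreover, for every $\lambda\in\Lambda$,
$$\{\mu\in\Lambda\mid\st_k(\mu)\preceq\lambda\}=(\sB_\lambda+\sZ_k)\cap(\lambda+\rho_k+Q).$$
\end{lettertheorem}

For $k=0$ the theorem says that a lower interval is the set of lattice points of its convex hull, and we claim no novelty for this case. When $\lambda$ is antidominant it is the Lattice Formula of \cite{CFLP}, for the dual root system and taken modulo $W$. Convex descriptions of other affine Bruhat intervals appear in \cite{BJK,BGH,BLV,BOAT,Sch}.

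A \emph{flat} is a subspace $F$ spanned by roots; we include $F=0$. The permutohedron $\sZ_k$ has a face which is a translate of $\sum_{\alpha\in\Phi^+\cap F}k_\alpha[0,\alpha]$. Its $(\dim F)$-dimensional volume, normalized by the lattice $Q\cap F$, is
\begin{equation}\label{eq:VF}
V_F(k)=\sum_{X}\ind(X)\prod_{\alpha\in X}k_\alpha .
\end{equation}
Here $X$ runs over the bases of $F$ contained in $\Phi^+$, and $\ind(X)$ is the index of $\Z X$ in $Q\cap\spa X$ (see \cite{She,Sta}). The following is our main result.

\begin{lettertheorem}[Geometric Formula]\label{thmB}
Let $m_F(\lambda)$ be the number of affine subspaces of the form $\nu+F$, with $\nu\in\lambda+Q$, that meet $\sB_\lambda$ and do not meet $\sB_\lambda^-$. Then, for every $\lambda\in\Lambda$ and every good $k$,
$$L_\lambda(k)=\sum_{F\ \mathrm{flat}}m_F(\lambda)\,V_F(k).$$
In particular, Conjecture \ref{conj} holds for every irreducible root system.
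\end{lettertheorem}

In \cite{CFLP} lattice points are converted into volumes by the Berline--Vergne formula, whose coefficients can be negative. We use instead a formula from \cite{HP} for the sum of a polytope and a zonotope, whose coefficients increase with the polytope. Together with Theorem \ref{thmA} and M\"obius inversion, it already gives polynomiality. For positivity we need the punctured interval $\{\nu\prec\lambda\}$ to satisfy a Lattice Formula too. This rests on a rounding property of convex combinations of roots.

The candidate formula of \cite{HP} is
\begin{equation}\label{eq:HP}
L_\lambda(k)=\sum_{\substack{F\ \mathrm{flat}\\ \pair{\lambda}{\alpha}\in\{0,1\}\ \text{for all}\ \alpha\in\Phi^+\cap F}}V_F(k).
\end{equation}
Hopkins and Postnikov found counterexamples to it, and left open whether it holds in types $A$ and $B$. We determine its exact range of validity.

\begin{lettertheorem}\label{thmC}
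Equation \eqref{eq:HP} holds for all $\lambda$ and all good $k$ if and only if $\Phi$ has type $A_n$ or $B_n$.
\end{lettertheorem}

\noindent\textbf{Perspectives:} The rounding property (Lemma \ref{lem:round}) is proved type by type, and we do not know a uniform argument. Also, the minimum of $\mu-Z_k$ exists for parameters that are not good, and its fibers obey the same two formulas. For such parameters it need not be preserved by the moves \eqref{eq:move}, so we obtain no statement about the process.

\subsection{Structure of the paper}
Section 2 collects the facts we need on the Bruhat order and on zonotopes. Theorem \ref{thmA} is proved in Section 3. Section 4 establishes the rounding property, and Section 5 uses it to prove Theorem \ref{thmB}. In Section 6 we study the numbers $m_F(\lambda)$ and prove Theorem \ref{thmC}.

\section{Preliminaries}

Our references are \cite{Bou} for root systems, whose numbering of simple roots we follow, and \cite{BB} for the Bruhat order.

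\subsection{The Bruhat order on weights}\label{sec:bruhat}
Let $V$ be the Euclidean space spanned by $\Phi$, with inner product $(-,-)$, and write $\pair{x}{\alpha}=2(x,\alpha)/(\alpha,\alpha)$. Let $\Delta=\{\alpha_1,\dots,\alpha_n\}$ be the simple roots and $Q^+=\Z_{\geq0}\Delta$. For $u\in W$ we write $x\leq_u y$ if $y-x$ is a non-negative real combination of $u\Delta$. If $y-x\in Q$, this means that $y-x\in uQ^+$. We omit $u$ when it is the identity.

The affine Weyl group $Q\rtimes W$ is generated by the reflections in the hyperplanes $\pair{x}{\alpha}=j$, for $\alpha\in\Phi$ and $j\in\Z$. Its fundamental alcove is
$$A=\{x\in V\mid 0<\pair{x}{\alpha}<1\text{ for all }\alpha\in\Phi^+\}.$$
We fix a point $o\in A$. Note that $\pair{\lambda-o}{\beta}$ is never an integer for $\lambda\in\Lambda$ and $\beta\in\Phi$.

Each coset of $Q$ in $\Lambda$ is an orbit of $Q\rtimes W$ with exactly one point in $\overline A$, namely $0$ or a minuscule dominant weight. So it is a parabolic quotient of $Q\rtimes W$, and it carries a Bruhat order $\preceq$. Weights in different cosets are incomparable. Put $\cI_\lambda=\{\nu\mid\nu\preceq\lambda\}$. We use two standard properties.
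\begin{enumerate}[(B1)]
\item The order is generated by the relations $t\lambda\prec\lambda$, where $t$ is a reflection whose hyperplane strictly separates $\lambda$ from $A$. In particular, $\nu\prec\lambda$ implies $\|\nu-o\|<\|\lambda-o\|$.
\item If $s$ is the reflection in a wall of $A$ and $s\lambda\prec\lambda$, then $\cI_\lambda=\cI_{s\lambda}\cup s\cI_{s\lambda}$. This is the subword property.
\end{enumerate}

\begin{definition}
A root $\beta\in\Phi$ is a \emph{descent} of $\lambda\in\Lambda$ if $\lambda-\beta\prec\lambda$.
\end{definition}

The weight $\lambda-\beta$ is the reflection of $\lambda$ in the hyperplane $\pair{x}{\beta}=\pair{\lambda}{\beta}-1$. By (B1),
\begin{equation}\label{eq:descent}
\beta\text{ is a descent of }\lambda\iff\pair{\lambda-o}{\beta}>1\iff
\pair{\lambda}{\beta}\geq\begin{cases}2&\text{if }\beta\in\Phi^+,\\1&\text{if }\beta\in-\Phi^+.\end{cases}
\end{equation}

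\subsection{Extremal elements in cones and intervals}
The first lemma uses a familiar way of decomposing an element of $Q$ into roots; compare \cite{Ste}.

\begin{lemma}\label{lem:split}
Let $u\in W$, $\lambda\in\Lambda$ and $0\neq\gamma\in Q$. Write $\gamma=\gamma^+-\gamma^-$, where $\gamma^+,\gamma^-\in uQ^+$ have disjoint supports in the basis $u\Delta$. If $\|\lambda-\gamma-o\|\leq\|\lambda-o\|$, then $\lambda$ has a descent $\beta$ with $\beta\leq_u\gamma^+$. If $\gamma^-=0$, one can take $\beta\in u\Phi^+$.
\end{lemma}

\begin{proof}
Write each of $\gamma^+$ and $\gamma^-$ as a sum of roots in $u\Phi^+$, using as few terms as possible. Two terms of the same sum have non-negative inner product, since otherwise they would add up to a root. Also $(\gamma^+,\gamma^-)\leq0$. We obtain an expression $\gamma=\sum_a\beta_a$ as a sum of roots, with $\beta_a\leq_u\gamma^+$ and $\|\gamma\|^2\geq\sum_a\|\beta_a\|^2$. Hence
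$$0\geq\|\gamma\|^2-2(\lambda-o,\gamma)\geq\sum_a\|\beta_a\|^2\bigl(1-\pair{\lambda-o}{\beta_a}\bigr).$$
No summand is zero, so one of them is negative. The corresponding root is a descent by \eqref{eq:descent}.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $y\in\Lambda$, $u\in W$ and $\cC=y+uQ^+$. Then $\cC$ has a minimum in the Bruhat order. It is the only $\lambda\in\cC$ such that $\lambda-\beta\notin\cC$ for all descents $\beta$ of $\lambda$.
\end{lemma}

\begin{proof}
Call $\lambda\in\cC$ \emph{terminal} if it has the stated property. Lower intervals are finite, so every element of $\cC$ is above a terminal one. It remains to see that there is only one terminal element.

Let $\lambda$ be terminal and let $\lambda-\gamma\in\cC$ with $\gamma\neq0$. Both $0$ and $\gamma$ are $\leq_u\lambda-y$, so $\gamma^+\leq_u\lambda-y$. If $\|\lambda-\gamma-o\|\leq\|\lambda-o\|$, Lemma \ref{lem:split} gives a descent $\beta\leq_u\lambda-y$. Then $\lambda-\beta\in\cC$, a contradiction. So a terminal element is strictly closer to $o$ than any other element of $\cC$.
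\end{proof}

The next lemma is an affine analogue of the fact that Bruhat intervals of finite Coxeter groups are Coxeter matroids \cite{CDM}; see also \cite{BJK,Sch}.

\begin{lemma}\label{lem:max}
For $\lambda\in\Lambda$ and $u\in W$ there is $p_u(\lambda)\in\cI_\lambda$ such that $x\leq_u p_u(\lambda)$ for all $x\in\sB_\lambda$.
\end{lemma}

\begin{proof}
It suffices to find a maximum of $\cI_\lambda$ for $\leq_u$. We use induction on the Bruhat order. If $\lambda\in\overline A$, then $\cI_\lambda=\{\lambda\}$. Otherwise some wall $H$ of $A$ strictly separates $\lambda$ from $A$. Let $s$ be the reflection in $H$, and let $\beta$ be the root normal to $H$ that points to the side of $A$. By (B2), $\cI_\lambda=\cI_{s\lambda}\cup s\cI_{s\lambda}$.

Suppose that $\beta\in u\Phi^+$, and let $\nu\in\cI_{s\lambda}$. If $H$ strictly separates $\nu$ from $A$, then $s\nu\in\cI_{s\lambda}$. If not, then $s\nu\in\nu-\Z_{\geq0}\beta$, so $s\nu\leq_u\nu$. Thus $p_u(s\lambda)$ is a maximum of $\cI_\lambda$.

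If $\beta\notin u\Phi^+$, then $\beta\in u'\Phi^+$ for $u'=s_\beta u$. By the first case $\cI_\lambda$ has a maximum $p$ for $\leq_{u'}$. The map $s$ preserves $\cI_\lambda$ and carries $\leq_{u'}$ to $\leq_u$, so $sp$ is a maximum for $\leq_u$.
\end{proof}

\subsection{Zonotopes and their lattice points}
The weight $\rho_k$ is dominant, with $\pair{\rho_k}{\alpha_i}=k_{\alpha_i}$. We recall the two usual descriptions of its permutohedron:
\begin{equation}\label{eq:Z}
\sZ_k=\{x\mid x\leq_u u\rho_k\text{ for all }u\in W\}=-\rho_k+\sum_{\alpha\in\Phi^+}k_\alpha[0,\alpha].
\end{equation}
If $u^{-1}x$ is dominant, the single inequality $x\leq_u u\rho_k$ already implies $x\in\sZ_k$. By convexity and $W$-invariance,
\begin{equation}\label{eq:inward}
z\in Z_k,\quad\beta\in\Phi,\quad\pair{z}{\beta}\geq1\quad\Longrightarrow\quad z-\beta\in Z_k .
\end{equation}

The following formula is due to Hopkins and Postnikov \cite{HP}. When $\sK$ is a lattice point it is Stanley's formula for zonotopes \cite{Sta}.

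\begin{lemma}\label{lem:zono}
Let $\sK\subset V$ be a polytope, possibly empty, and let $\lambda\in\Lambda$. Let $N_F(\sK)$ be the number of affine subspaces $\nu+F$, with $\nu\in\lambda+Q$, that meet $\sK$. Then
$$|(\sK+\sZ_k)\cap(\lambda+\rho_k+Q)|=\sum_{F\ \mathrm{flat}}N_F(\sK)\,V_F(k).$$
\end{lemma}

\begin{proof}
Since $2\rho_k\in Q$, by \eqref{eq:Z} we must count the points of $\lambda+Q$ in $\sK+\sum_\alpha k_\alpha[0,\alpha]$. We allow any lattice $Q$ and any finite list of lattice vectors, and use induction on the length of the list.

Let $v\neq0$ be a lattice vector and $\sK'$ a polytope. Passing from $\sK'$ to $\sK'+j[0,v]$ adds exactly $j\ind(\{v\})$ lattice points on each lattice line parallel to $v$ that meets $\sK'$. The number of these lines is the number of lattice points in the image of $\sK'$ in $V/\R v$. Now take $\sK'$ to be the sum of $\sK$ and all segments but the last, and apply the inductive hypothesis in $V$ and in $V/\R v$. The result follows because $\ind(X\cup\{v\})=\ind(\{v\})\ind(\overline X)$ when $X\cup\{v\}$ is independent, where $\overline X$ is the image of $X$.
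\end{proof}

\section{Lattice Formula}

In the next two propositions $k$ is any parameter, good or not.

\begin{prop}\label{prop:min}
Let $\mu\in\Lambda$, and let $u\in W$ be such that $u^{-1}(\mu-o)$ is dominant. Put
$$\cC_\mu=\mu-u\rho_k+uQ^+ .$$
Then $\mu-Z_k\subset\cC_\mu$, and the Bruhat minimum of $\cC_\mu$ lies in $\mu-Z_k$.
\end{prop}

\begin{proof}
The inclusion follows from \eqref{eq:Z}. Let $\lambda$ be the minimum of $\cC_\mu$, and write
$$z=\mu-\lambda=u\rho_k-\sum_{\beta\in u\Delta}c_\beta\,\beta,\qquad c_\beta\in\Z_{\geq0}.$$
Since $z\leq_u u\rho_k$, it is enough to show that $\pair{z}{\beta}\geq0$ for every $\beta\in u\Delta$.

If $c_\beta=0$, then $\pair{z}{\beta}\geq\pair{u\rho_k}{\beta}\geq0$. If $c_\beta\geq1$, then $\lambda-\beta\in\cC_\mu$, so $\beta$ is not a descent of $\lambda$. By \eqref{eq:descent},
$$\pair{z}{\beta}=\pair{\mu-o}{\beta}-\pair{\lambda-o}{\beta}>0-1 .$$
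The left side is an integer, so it is non-negative.
\end{proof}

In particular $\mu-Z_k$ has a Bruhat minimum. We denote it by $\sigma_k(\mu)$.

\begin{prop}\label{prop:lattice}
For every $\lambda\in\Lambda$,
$$\{\mu\mid\sigma_k(\mu)\preceq\lambda\}=(\sB_\lambda+\sZ_k)\cap(\lambda+\rho_k+Q).$$
\end{prop}

\begin{proof}
The inclusion $\subseteq$ holds because $\mu\in\sigma_k(\mu)+Z_k$. Let $\mu$ belong to the right side, and take $u$ as in Proposition \ref{prop:min}. By Lemma \ref{lem:max} and \eqref{eq:Z} we have $\mu\leq_u p_u(\lambda)+u\rho_k$. The two sides differ by an element of $Q$, so $p_u(\lambda)\in\cC_\mu$. Therefore $\sigma_k(\mu)\preceq p_u(\lambda)\preceq\lambda$.
\end{proof}

It remains to identify $\sigma_k$ with $\st_k$. Goodness enters only through the next lemma. It is a case of the computation of traverse lengths in \cite{GHMP}, and we include a proof.

\begin{lemma}\label{lem:string}
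Let $k$ be good, $z\in Z_k$ and $\alpha\in\Phi$. If $z+\alpha\notin Z_k$, then $\pair{z}{\alpha}\geq k_\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:inward} we have $\pair{z}{\alpha}\geq0$. So we may assume $k_\alpha\geq1$, and then $k_s\geq1$ by goodness. Acting by $W$ on the pair $(z,\alpha)$, we may assume that $z+\alpha\not\leq\rho_k$. Write
$$z=\rho_k-\sum_jc_j\alpha_j,\qquad\alpha=\sum_ja_j\alpha_j,\qquad\alpha^\vee=\sum_ja'_j\alpha_j^\vee .$$
All $c_j$ are non-negative, and $c_i<a_i$ for some $i$. In particular $\alpha$ is positive. The simple reflections $s_j$ with $j\neq i$ change neither $c_i$ nor $a_i$. Using them, we may assume that $\pair{\alpha_j}{\alpha}\leq0$ for all $j\neq i$. Then $p:=\pair{\alpha_i}{\alpha}$ is positive, and
\begin{equation}\label{eq:string}
\pair{z}{\alpha}\geq\sum_ja'_jk_{\alpha_j}-(a_i-1)p .
\end{equation}
The support of $\alpha$ contains a simple root of the same length as $\alpha$. This settles the case $a_i=1$. For $a_i\geq2$ there are three cases.
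\begin{enumerate}[(i)]
\item \emph{$\alpha$ and $\alpha_i$ have the same length.} Then $p=1$ and $a_i'=a_i$. The right side of \eqref{eq:string} is at least $a_ik_\alpha-(a_i-1)\geq k_\alpha$.

\item \emph{$\alpha$ is short and $\alpha_i$ is long.} This happens only in $F_4$, with $a_i=p=2$ and with coefficient vector $1221$, $1231$ or $1232$. Then $a'_3+a'_4=a_3+a_4\geq3$, and the right side is at least $3k_\alpha-2\geq k_\alpha$.

\item \emph{$\alpha$ is long and $\alpha_i$ is short.} Then $p=1$ and $k\geq1$ on all roots, so the right side is at least $k_\alpha+\sum_ja_j'-a_i$. The equation $p=1$ says that the $a_j'$ at the neighbors of $i$ add up to $2a_i'-1$. Hence $\sum_ja_j'\geq3a_i'-1\geq2a_i'$. Outside $G_2$ we have $a_i=2a_i'$, and we are done.

In $G_2$ we have $\alpha=3\alpha_1+\alpha_2$ and $\pair{z}{\alpha}=k_s+k_l-c_1+c_2$, with $c_1\leq2$. If $c_2\geq1$, this is at least $k_l$. If $c_2=0$, then $s_1z\leq\rho_k$ gives $c_1\leq k_s$, with the same conclusion.\qedhere
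\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{prop:lattice} it suffices to prove that $\st_k=\sigma_k$.

We first show that $\sigma_k$ is constant along moves. Let $\mu\to\mu'=\mu+\alpha$ be a move, so that $k_\alpha\geq1$. Put
$$\lambda=\sigma_k(\mu),\qquad z=\mu-\lambda,\qquad\lambda'=\sigma_k(\mu'),\qquad z'=\mu'-\lambda' .$$
Suppose that $z+\alpha\notin Z_k$. Then $\pair{z}{\alpha}\geq k_\alpha\geq1$ by Lemma \ref{lem:string}, and \eqref{eq:inward} gives $\lambda+\alpha\in\mu-Z_k$. So $-\alpha$ is not a descent of $\lambda$, that is, $\pair{\lambda}{\alpha}\geq0$. It follows that $\pair{\mu}{\alpha}\geq k_\alpha$, contrary to \eqref{eq:move}. Therefore $\lambda\in\mu'-Z_k$, and $\lambda'\preceq\lambda$.

Suppose that $z'-\alpha\notin Z_k$. In the same way, $\pair{z'}{\alpha}\leq-k_\alpha$ and $\lambda'-\alpha\in\mu'-Z_k$. So $\alpha$ is not a descent of $\lambda'$, that is, $\pair{\lambda'}{\alpha}\leq1$. It follows that $\pair{\mu}{\alpha}=\pair{\mu'}{\alpha}-2\leq-k_\alpha-1$, again contrary to \eqref{eq:move}. Therefore $\lambda'\in\mu-Z_k$, and $\lambda\preceq\lambda'$. We conclude that $\lambda=\lambda'$.

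Next we show that $\sigma_k(\eta_k(\lambda))=\lambda$ for every $\lambda$. Put $w=w_\lambda$. By \eqref{eq:eta} and \eqref{eq:Z},
$$\lambda\in\eta_k(\lambda)-Z_k\subset\lambda+wQ^+ .$$
If $\beta$ is a root with $\lambda-\beta\in\lambda+wQ^+$, then $\beta\in-w\Phi^+$. Hence $\pair{\lambda}{\beta}\leq0$ and $\beta$ is not a descent. By Lemma \ref{lem:cone}, $\lambda$ is the minimum of $\lambda+wQ^+$, and so of $\eta_k(\lambda)-Z_k$.

Finally, a sequence of moves leads from $\mu$ to $\eta_k(\st_k(\mu))$. Applying $\sigma_k$ to both ends gives $\sigma_k(\mu)=\st_k(\mu)$.
\end{proof}

\section{On convex combinations of roots}

In this section $\beta_i$ denotes the coefficient of $\alpha_i$ in a root $\beta$, and $\hgt\beta=\sum_i\beta_i$.

\begin{lemma}\label{lem:round}
Every non-empty set $S\subset\Phi^+$ contains a root $\beta$ such that $\beta_i\leq\beta'_i+1$ for all $\beta'\in S$ and all $i$.
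\end{lemma}

\begin{proof}
Suppose that $\Phi$ is classical. If some root of $S$ has all coefficients at most $1$, we take it. Otherwise $\Phi$ has type $B$, $C$ or $D$, and every root of $S$ has the form $\varepsilon_a+\varepsilon_b$ with $a\leq b$ and has a coefficient $2$. For such a root, the coefficient of $\alpha_i$ is $2$ only if $i\geq b$, and it is $0$ only if $i<a$. Take $\beta=\varepsilon_a+\varepsilon_b\in S$ with $b$ as large as possible. If $\beta_i=2$ and $\beta'_i=0$ for some $\beta'=\varepsilon_{a'}+\varepsilon_{b'}\in S$, then $b\leq i<a'\leq b'$, which is impossible.

The systems $E_6$ and $E_7$ are standard parabolic subsystems of $E_8$, so it remains to treat $E_8$, $F_4$ and $G_2$. For $m\geq2$, let $h(i,m)$ be the least height of a positive root with $\beta_i=m$. Let $h'(i,m)$ be the greatest height of a positive root with $\beta_i\leq m-2$. These numbers are read from the lists of roots in \cite[Plates VII--IX]{Bou}, and they are shown in Table \ref{tab}. We always have $h(i,m)\geq h'(i,m)$. Equality occurs only for $i=7$ in $E_8$ and for $i=4$ in $F_4$; call this index $i_0$.

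Take $\beta\in S$ of least height. In $E_8$ and $F_4$, break ties by making $\beta_{i_0}$ as small as possible. Suppose that $m:=\beta_i\geq\beta'_i+2$ for some $\beta'\in S$ and some $i$. Then
$$\hgt\beta\geq h(i,m)\geq h'(i,m)\geq\hgt\beta'\geq\hgt\beta .$$
So equality holds throughout and $i=i_0$. But then $\beta'$ has the same height as $\beta$ and a smaller coefficient at $i_0$, contrary to the choice of $\beta$.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|ccccc|}
\hline
Type & $i$ & $m=2$ & $m=3$ & $m=4$ & $m=5$ & $m=6$\\
\hline
$E_8$ & 1 & $(17,11)$ & & & &\\
 & 2 & $(11,7)$ & $(22,16)$ & & &\\
 & 3 & $(7,6)$ & $(16,12)$ & $(23,19)$ & &\\
 & 4 & $(5,4)$ & $(10,8)$ & $(15,13)$ & $(21,17)$ & $(25,21)$\\
 & 5 & $(7,4)$ & $(13,10)$ & $(19,15)$ & $(26,20)$ &\\
 & 6 & $(9,7)$ & $(16,13)$ & $(27,19)$ & &\\
 & 7 & $(11,11)$ & $(28,18)$ & & &\\
 & 8 & $(29,17)$ & & & &\\
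\hline
$F_4$ & 1 & $(11,5)$ & & & &\\
 & 2 & $(5,2)$ & $(10,6)$ & & &\\
 & 3 & $(3,2)$ & $(7,4)$ & $(9,7)$ & &\\
 & 4 & $(5,5)$ & & & &\\
\hline
$G_2$ & 1 & $(3,1)$ & $(4,2)$ & & &\\
 & 2 & $(5,1)$ & & & &\\
\hline
\end{tabular}
\caption{The pairs $(h(i,m),h'(i,m))$.}\label{tab}
\end{table}

\begin{cor}\label{cor:round}
Let $u\in W$, $c\in Q$ and $S\subset u\Phi^+$. If some $x\in\conv S$ satisfies $x\leq_u c$, then some $\beta\in S$ satisfies $\beta\leq_u c$.
\end{cor}

\begin{proof}
We may assume that $u$ is the identity, and that $x$ is a convex combination in which every root of $S$ has positive weight. Take $\beta$ as in Lemma \ref{lem:round}. Every root of $S$ has $i$-th coefficient at least $\beta_i-1$, and $\beta$ has positive weight, so $x_i>\beta_i-1$. Since $c_i$ is an integer and $c_i\geq x_i$, we get $c_i\geq\beta_i$.
\end{proof}

\section{Geometric Formula}

We now extend the Lattice Formula to punctured intervals, and deduce Theorem \ref{thmB} by subtraction.

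\begin{lemma}\label{lem:below}
Let $\lambda$ be the Bruhat minimum of a cone $\cC=y+uQ^+$, and let $\nu\prec\lambda$. Then $\lambda$ has a descent $\beta\in u\Phi^+$ with $\beta\leq_u\lambda-\nu$.
\end{lemma}

\begin{proof}
Since $\lambda\leq_u p_u(\lambda)$, the weight $p_u(\lambda)$ lies in $\cC$. It also satisfies $p_u(\lambda)\preceq\lambda$, so $p_u(\lambda)=\lambda$ by minimality. Hence $\gamma=\lambda-\nu$ is a non-zero element of $uQ^+$. By (B1), Lemma \ref{lem:split} applies to $\gamma$.
\end{proof}

\begin{prop}\label{prop:strict}
For every parameter $k$ and every $\lambda\in\Lambda$,
$$\{\mu\mid\sigma_k(\mu)\prec\lambda\}=(\sB^-_\lambda+\sZ_k)\cap(\lambda+\rho_k+Q).$$
\end{prop}

\begin{proof}
The inclusion $\subseteq$ is clear. Let $\mu$ belong to the right side. Proposition \ref{prop:lattice} gives $\sigma_k(\mu)\preceq\lambda$, so we must rule out equality.

Suppose that $\sigma_k(\mu)=\lambda$. Take $u$ as in Proposition \ref{prop:min}, so that $\lambda$ is the minimum of $\cC_\mu$. Put $c=\lambda-\mu+u\rho_k\in uQ^+$. Write $\mu=\sum_at_a\nu_a+z$, where $z\in\sZ_k$ and $\sum_at_a\nu_a$ is a convex combination of weights $\nu_a\prec\lambda$. By Lemma \ref{lem:below} there are descents $\beta_a\in u\Phi^+$ of $\lambda$ with $\beta_a\leq_u\lambda-\nu_a$. Using \eqref{eq:Z}, we get
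$$\sum_at_a\beta_a\ \leq_u\ \sum_at_a(\lambda-\nu_a)\ =\ \lambda-\mu+z\ \leq_u\ c .$$
By Corollary \ref{cor:round}, some $\beta_a$ satisfies $\beta_a\leq_u c$. Then $\lambda-\beta_a\in\cC_\mu$ and $\lambda-\beta_a\prec\lambda$, which contradicts the minimality of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $k$ be good, so that $\st_k=\sigma_k$. By Propositions \ref{prop:lattice} and \ref{prop:strict},
$$L_\lambda(k)=|(\sB_\lambda+\sZ_k)\cap(\lambda+\rho_k+Q)|-|(\sB^-_\lambda+\sZ_k)\cap(\lambda+\rho_k+Q)| .$$
By Lemma \ref{lem:zono}, this equals
$$\sum_F\bigl(N_F(\sB_\lambda)-N_F(\sB^-_\lambda)\bigr)V_F(k).$$
Since $\sB_\lambda^-\subset\sB_\lambda$, the difference in parentheses is $m_F(\lambda)$. It is a non-negative integer that does not depend on $k$. By \eqref{eq:VF}, each $V_F$ is a polynomial in $k_s$ and $k_l$ with non-negative integer coefficients. This proves the formula and Conjecture \ref{conj}.
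\end{proof}

\section{On the coefficients $m_F(\lambda)$}

By \eqref{eq:descent}, the condition on $F$ in \eqref{eq:HP} says that $F$ contains no descent of $\lambda$. We compare this condition with the value of $m_F(\lambda)$.

\subsection{The extreme coefficients}
Taking $k=0$ in Theorem \ref{thmB} gives $m_0(\lambda)=L_\lambda(0)=1$. At the other extreme, $m_V(\lambda)=1$ if $\sB_\lambda^-$ is empty, and $m_V(\lambda)=0$ otherwise. Thus $L_\lambda$ has constant term $1$, and it has degree $n$ exactly when $\lambda$ is $0$ or a minuscule dominant weight.

\subsection{Types $A$ and $B$}

\begin{lemma}\label{lem:sep}
Let $\Phi$ have type $A_n$ or $B_n$. Let $F$ be a flat that contains no descent of $\nu\in\Lambda$. Then there is $\xi\in F^\perp$ with $(\xi,\beta)>0$ for all descents $\beta$ of $\nu$.
\end{lemma}

\begin{proof}
Put $b=\nu-o$, so that $\pair{b}{\beta}<1$ for all $\beta\in\Phi\cap F$. By \eqref{eq:descent}, it suffices to find $\xi\in F^\perp$ with $\pair{b-\xi}{\beta}<1$ for all $\beta\in\Phi$. This problem is unchanged when $W$ acts on the pair $(b,F)$, so we may assume that $F$ is spanned by simple roots.

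In the usual coordinates, the indices then split into blocks on which $\Phi\cap F$ has type $A$ (singletons allowed). In type $B$ there may also be one block on which it has type $B$. On a block of type $A$, the coordinates of $b$ differ by less than $1$. Let $\xi$ be constant on this block, equal to the average of the largest and the smallest of these coordinates. On the block of type $B$, the coordinates of $b$ have absolute value less than $1/2$, and we let $\xi$ be zero.

Then $\xi\perp F$, and all coordinates of $b-\xi$ have absolute value less than $1/2$. Every coroot has the form $\pm\varepsilon_a\pm\varepsilon_{a'}$ or $\pm2\varepsilon_a$, so the required inequalities hold. In type $A$ we finally replace $\xi$ by its orthogonal projection to $V$.
\end{proof}

\begin{prop}\label{prop:AB}
Let $\Phi$ have type $A_n$ or $B_n$. Then $m_F(\lambda)=1$ if $F$ contains no descent of $\lambda$, and $m_F(\lambda)=0$ otherwise.
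\end{prop}

\begin{proof}
Consider a translate $\nu+F$ with $\nu\in\lambda+Q$. Subtracting descents that lie in $F$ for as long as possible, we may assume that $F$ contains no descent of $\nu$. We claim that this translate is counted by $m_F(\lambda)$ if and only if $\nu=\lambda$. The proposition follows from the claim.

Take $\xi$ as in Lemma \ref{lem:sep}, and $u\in W$ with $u^{-1}\xi$ dominant. Let $J=\{\beta\in u\Delta\mid(\xi,\beta)=0\}$. Since $F$ is spanned by roots orthogonal to $\xi$, we have $F\subset\spa J$. For an integer $N\geq0$ put
$$\cC_N=\nu-N\sum_{\beta\in J}\beta+uQ^+ .$$
All $x\in\cC_N$ satisfy $(\xi,x)\geq(\xi,\nu)$. So $\nu-\beta\notin\cC_N$ for every descent $\beta$ of $\nu$, and $\nu$ is the Bruhat minimum of $\cC_N$ by Lemma \ref{lem:cone}.

Suppose that $\nu+F$ meets $\sB_\lambda$. By Lemma \ref{lem:max}, the coefficients of $p_u(\lambda)-\nu$ at the roots of $u\Delta\setminus J$ are non-negative. Hence $p_u(\lambda)\in\cC_N$ for large $N$, and $\nu\preceq p_u(\lambda)\preceq\lambda$. If $\nu\neq\lambda$, then $\nu\in\sB^-_\lambda$ and the translate is not counted.

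Conversely, suppose that $\nu=\lambda$. By Lemma \ref{lem:below}, for every $\nu'\prec\lambda$ there is a descent $\beta$ of $\lambda$ with $(\xi,\lambda-\nu')\geq(\xi,\beta)>0$. So $\lambda+F$ misses $\sB_\lambda^-$. It meets $\sB_\lambda$ at $\lambda$, and therefore it is counted.
\end{proof}

\subsection{The other types}

\begin{proof}[Pro of of Theorem \ref{thmC}]
In types $A$ and $B$, combine Theorem \ref{thmB} with Proposition \ref{prop:AB}.

For the converse, let $\theta$ be the highest short root. Then $\theta^\vee$ is the highest coroot, and the reflection in the wall $\pair{x}{\theta}=1$ of $A$ exchanges $0$ and $\theta$. By (B2), $\sB_\theta=[0,\theta]$ and $\sB_\theta^-=\{0\}$. By \eqref{eq:descent}, the only descent of $\theta$ is $\theta$ itself. So the right side of \eqref{eq:HP} is the sum of $V_F(k)$ over the flats with $\theta\notin F$. Each of these flats has $m_F(\theta)\geq1$.

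If $\Phi$ is not of type $A$ or $B$, some coefficient $\theta_i$ is at least $2$. For $F=\spa(\Delta\setminus\{\alpha_i\})$ we then have $m_F(\theta)=\theta_i\geq2$. Hence $L_\theta(k)$ is strictly larger than the right side of \eqref{eq:HP} whenever $k$ is positive on all roots.
\end{proof}

\begin{example}\label{ex:D4}
In type $D_4$ we have $\theta=\alpha_1+2\alpha_2+\alpha_3+\alpha_4$, and Theorem \ref{thmB} gives
$$L_\theta(k)=106k^3+51k^2+11k+1 .$$
The right side of \eqref{eq:HP} has $105$ in place of $106$. The missing term comes from $F=\spa(\alpha_1,\alpha_3,\alpha_4)$. The lattice hyperplane $\alpha_2+F$ meets $\sB_\theta$ only at $\theta/2$, which is not a weight.
\end{example}

\begin{thebibliography}{99}
\bibitem{BJK} M. Besson, S. Jeralds and J. Kiers, \emph{Affine Demazure weight polytopes and twisted Bruhat orders}, preprint, 2024.
\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.
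\bibitem{Bou} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.
\bibitem{BGH} G. Burrull, T. Gui and H. Hu, \emph{Asymptotic log-concavity of dominant lower Bruhat intervals via Brunn--Minkowski inequality}, arXiv:2311.17980.
\bibitem{BLV} G. Burrull, N. Libedinsky and R. Villegas, \emph{Shape and class of Bruhat intervals}, arXiv:2507.14033.
\bibitem{CDM} F. Caselli, M. D'Adderio and M. Marietti, \emph{Weak generalized lifting property, Bruhat intervals, and Coxeter matroids}, Int. Math. Res. Not. IMRN (2021).
\bibitem{CFLP} F. Castillo, D. de la Fuente, N. Libedinsky and D. Plaza, \emph{On the size of Bruhat intervals}, arXiv:2309.08539.
\bibitem{BOAT} F. Castillo, D. de la Fuente, N. Libedinsky and D. Plaza, \emph{Paper BOAT}, arXiv:2504.04489.
\bibitem{GHMP} P. Galashin, S. Hopkins, T. McConville and A. Postnikov, \emph{Root system chip-firing I: interval-firing}, Math. Z. 292 (2019).
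\bibitem{HMP} S. Hopkins, T. McConville and J. Propp, \emph{Sorting via chip-firing}, Electron. J. Combin. 24 (2017).
\bibitem{HP} S. Hopkins and A. Postnikov, \emph{A positive formula for the Ehrhart-like polynomials from root system chip-firing}, Algebr. Comb. 2 (2019).
\bibitem{Sch} F. Schremmer, \emph{Affine Bruhat order and Demazure products}, Forum Math. Sigma 12 (2024).
\bibitem{She} G. C. Shephard, \emph{Combinatorial properties of associated zonotopes}, Canad. J. Math. 26 (1974).
\bibitem{Sta} R. P. Stanley, \emph{Decompositions of rational convex polytopes}, Ann. Discrete Math. 6 (1980).
\bibitem{Ste} J. R. Stembridge, \emph{The partial order of dominant weights}, Adv. Math. 136 (1998).
\end{thebibliography}

\end{document}
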